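\documentclass{amsart}
\usepackage{amssymb}
\title{Closed surfaces of constant p-mean curvature and the Reeb flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\centerline{\bf Abstract}

We study the existence of closed surfaces of constant p-mean curvature in closed pseudohermitian 3-manifolds. For an open and dense set of contact forms, for every compatible CR structure and for every sufficiently large $H$, we find infinitely many immersed tori of constant p-mean curvature $H$. They correspond one-to-one to the closed orbits in a hyperbolic set of the Reeb flow. If that flow is Anosov, there are no other closed solutions without singular points.

For $H=0$, existence can fail for topological reasons. Near the standard structure of a Seifert manifold with hyperbolic base, we classify the closed p-minimal surfaces of every spherical pseudohermitian structure. On the Brieskorn sphere $\Sigma(2,3,7)$ none of them is embedded.

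We also show that the genus bound of Cheng, Hwang, Malchiodi and Yang fails just below the class $C^2$. The standard $S^3$ contains embedded area-stationary $C^{1,1}$ surfaces of every genus.

\begin{center}{\bf Contents}\end{center}
\begin{enumerate}
\item Introduction and statement of the results
\item Surfaces and the characteristic flow
\item Invariant surfaces over a hyperbolic set
\item Large p-mean curvature-proof of Theorems A and B
\item Closed p-minimal surfaces and topology-proof of Theorem D
\item Surfaces of every genus in the standard $S^3$-proof of Theorem E
\end{enumerate}
\ \ \ \ \ \ Appendix. Basic facts in hyperbolic and Reeb dynamics

\section{{\bf Introduction and statement of the results}}

Closed minimal and constant mean curvature surfaces can be used to study a closed Riemannian 3-manifold because they always exist. There are infinitely many minimal ones ([So]), and there is one for each positive value of the mean curvature ([ZZ]). Cheng, Hwang, Malchiodi and Yang ([CHMY]) introduced the p-mean curvature in order to have such a tool in pseudohermitian geometry. They proved that a closed $C^2$ surface of bounded p-mean curvature has genus at most one, and suggested that this might restrict the topology of a spherical CR manifold.

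Any such application needs an existence theorem. Much is known in the presence of symmetry, notably in the Heisenberg group ([RR], [CKL]), in $S^3$ ([CHMY], [HR]) and in Sasakian manifolds ([Ro]). In general the direct method produces sets of finite perimeter ([GR]), but the genus bound shows that minimizers cannot always be $C^2$. The usual perturbation methods are also unavailable, because the linearized equation differentiates in one direction only. We know of no earlier existence theorem for closed $C^2$ solutions in a general class of manifolds without symmetry. Our main result is the following.

\bigskip
\noindent{\bf Theorem A.} {\it Let $(M,\xi)$ be a closed co-oriented contact 3-manifold. There is a $C^\infty$ open and dense set $\mathcal U$ of contact forms with the following property. Let $\Theta\in\mathcal U$ and let $J$ be any compatible CR structure. Then for every sufficiently large $H$, the manifold $(M,J,\Theta)$ contains infinitely many geometrically distinct $C^2$ immersed tori of constant p-mean curvature $H$, without singular points.

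The number of those with p-area at most $a$ grows at least exponentially in $a$, and the number of embedded ones tends to infinity with $H$. One can take for $\mathcal U$ the set of forms whose Reeb flow has positive topological entropy.}
\bigskip

Theorem A comes from an exact correspondence with closed Reeb orbits, which also holds for prescribed p-mean curvature. The dynamical terms are recalled in the Appendix.

\bigskip
\noindent{\bf Theorem B.} {\it Let $(M,J,\Theta)$ be a closed pseudohermitian 3-manifold, let $h>0$ be smooth, and let $r\geq2$. Let $\Lambda$ be a hyperbolic set of the Reeb flow of $\Theta/h$, with isolating neighborhood $U$. Then the following hold for all sufficiently large $\kappa$.

(a) Each closed orbit $\gamma\subset\Lambda$ determines a $C^r$ immersed torus $\Sigma_\gamma\subset U$, without singular points, of p-mean curvature $\kappa h$. Tori of different orbits have no open piece in common.

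(b) Every closed connected $C^2$ surface immersed in $U$, without singular points and of p-mean curvature $\kappa h$, is a covering of some $\Sigma_\gamma$.

(c) As $\kappa\to\infty$, uniformly in $\gamma$, the torus $\Sigma_\gamma$ converges to $\gamma$ and
$$\kappa\cdot\mbox{\rm p-Area}(\Sigma_\gamma)=(2\pi+o(1))\int_\gamma\Theta/h.$$
For each fixed $\gamma$, the torus $\Sigma_\gamma$ is embedded when $\kappa$ is large.}
\bigskip

The threshold for $\kappa$ in (a) and (b) does not depend on $\gamma$. This is what gives infinitely many surfaces with the same p-mean curvature.

\bigskip
\noindent{\bf Corollary C.} {\it Let $(M,J,\Theta)$ be a closed connected pseudohermitian 3-manifold.

(1) For an open and dense set of smooth $h>0$ and all large $\kappa$, there are infinitely many immersed tori of p-mean curvature $\kappa h$.

(2) If $(M,\xi)$ is the unit cotangent bundle of a closed orientable surface of genus at least two, the conclusion of Theorem A holds with no condition on $J$ or $\Theta$.

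(3) If all closed Reeb orbits are nondegenerate, then either $M$ is a lens space (possibly $S^3$), or $M$ contains an embedded torus of constant p-mean curvature $H$ for every large $H$.

(4) If the Reeb flow is Anosov and $H$ is large, the closed connected $C^2$ surfaces of p-mean curvature $H$ without singular points are, up to coverings, in bijection with the closed Reeb orbits.}
\bigskip

For p-minimal surfaces the picture is different, and here topology does enter. Let $(M,J_0,\Theta_0)$ be a closed pseudohermitian 3-manifold with zero torsion, constant negative Webster curvature and periodic Reeb flow. It is spherical, and its orbit space $\mathcal O$ is a hyperbolic orbifold. An example is the Brieskorn homology sphere $\Sigma(2,3,7)$ ([Mi]).

\bigskip
\noindent{\bf Theorem D.} {\it The following hold for every spherical pseudohermitian structure on the same contact bundle that is sufficiently $C^\infty$ close to $(J_0,\Theta_0)$.

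(a) Each closed geodesic of $\mathcal O$ determines an immersed p-minimal torus.

(b) Every closed connected $C^2$ immersed p-minimal surface has empty singular set and is $\pi_1$-injective. The surface, or a double cover of it, covers one of the tori in (a).

In particular, for $M=\Sigma(2,3,7)$ there is no closed embedded $C^2$ p-minimal surface.}
\bigskip

So the analogue of the Almgren-Pitts theorem fails in the class $C^2$, even for spherical CR structures, and the failure survives any small change of the contact form. The next result shows that $C^2$ is too small a class for the variational problem. In [CHMY] the genus bound in $S^3$ is contrasted with Lawson's surfaces ([La]). Just below $C^2$ the contrast disappears.

\bigskip
\noindent{\bf Theorem E.} {\it For all integers $m,k\geq2$, the standard pseudohermitian $S^3$ contains a closed embedded $C^{1,1}$ surface of genus $(m-1)(k-1)$ whose nonsingular part is foliated by Legendrian geodesics. Its p-area is stationary under all smooth deformations of $S^3$.}
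\bigskip

The idea behind Theorems B and D is as follows. A surface of p-mean curvature $H$ lifts to an invariant surface of a flow on the unit circle bundle of $\xi$. For large $H$ the orbits of this flow turn quickly around the fibers and drift slowly along the Reeb field. Hyperbolicity of the drift then replaces the missing ellipticity.

The computation of the drift is a version of the classical guiding center approximation. The same spiraling is known for sub-Riemannian geodesics ([CHT]). Our construction of invariant tori follows Sacker ([Sa]), Fenichel ([Fe]) and Hirsch-Pugh-Shub ([HPS]). We prove it in full because we need uniformity, and a converse for all closed invariant surfaces. The Riemannian counterparts of the tori $\Sigma_\gamma$ are the tubes around closed geodesics of Mazzeo and Pacard ([MP]).

The surfaces of Theorem E are built on Lawson's quadrilaterals, which Torralbo ([To]) used in the Berger spheres. Their vertices are modeled on Ritor\'e's cones ([Ri]). For the singular sets of surfaces below the class $C^2$, see [CHMY2].

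Several questions remain open. We do not treat elliptic or degenerate Reeb orbits, so we do not obtain constant p-mean curvature for every contact form. For a fixed $H$ we do not obtain infinitely many embedded tori. We say nothing about higher dimensions.

\section{{\bf Surfaces and the characteristic flow}}

We follow the conventions of [CHMY]. Thus $\xi=\ker\Theta$ carries the Levi metric $G=\frac12d\Theta(\cdot,J\cdot)$. We write $T$ for the Reeb field, $\nabla$ for the pseudohermitian connection and $W$ for the Webster curvature. A point of an immersed surface $\Sigma$ is singular if $T\Sigma=\xi$ there. At other points let $e_1$ be a unit vector in $\xi\cap T\Sigma$. The p-mean curvature and the p-area are given by
\begin{equation}\tag{2.1}
\nabla_{e_1}e_1=HJe_1,\qquad \mbox{p-Area}(\Sigma)=\int_\Sigma|\Theta\wedge e^1| .
\end{equation}
When $H$ is prescribed and positive, (2.1) fixes the sign of $e_1$.

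Let $\pi:N\to M$ be the unit circle bundle of $\xi$, and let $R$ generate the rotation of its fibers. At $v\in N$ let $E_0,E_1,E_2$ be the horizontal lifts of $T,v,Jv$. The dual coframe is $\Theta,e^1,e^2,\omega$, where $\omega$ is the connection form. The structure equations ([CHMY], Appendix) give
\begin{equation}\tag{2.2}
[R,E_1]=E_2,\qquad[R,E_2]=-E_1,\qquad[E_1,E_2]=-2E_0+2WR,
\end{equation}
\begin{equation}\tag{2.3}
d(\Theta\wedge e^1)=\Theta\wedge e^2\wedge\omega .
\end{equation}
The unit speed Legendrian curves with $\nabla_{\dot c}\dot c=HJ\dot c$ are the projections of the orbits of $E_1+HR$. For $H=0$ they are the Legendrian geodesics.

\bigskip
{\bf Lemma 2.1.} {\sl Let $H$ be a smooth function on $M$.

(a) If $\Sigma$ is a $C^2$ surface without singular points and of p-mean curvature $H$, then $e_1:\Sigma\to N$ is a $C^1$ immersion tangent to $E_1+HR$.

(b) Let $S$ be a $C^r$ surface in $N$, $r\geq2$, tangent to $E_1+HR$. Suppose that $\Theta$ vanishes on no tangent plane of $S$. Then $\pi|_S$ is a $C^r$ immersion without singular points and of p-mean curvature $H$.}
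\bigskip

Proof. Part (a) restates (2.1). In (b), the tangent plane of $S$ at $v$ contains $E_1+HR$, which projects to $v\in\xi$. It also contains a vector whose projection is not in $\xi$. So $\pi|_S$ is a nonsingular immersion with $e_1=v$, and (2.1) holds.
\hfill Q.E.D.

\bigskip
When $H=0$, singular points can be allowed.

\bigskip
{\bf Lemma 2.2.} {\sl Let $\Sigma$ be a closed $C^2$ immersed p-minimal surface in a spherical pseudohermitian 3-manifold. Let $\hat\Sigma$ be the closure, in the pull-back of $N$ to $\Sigma$, of the set of pairs $(x,\pm e_1)$ with $x$ nonsingular. Then $\hat\Sigma$ is a closed $C^1$ surface, immersed in $N$ and tangent to $E_1$. It projects onto $\Sigma$, and $\Theta$ vanishes on its tangent planes over the singular points.}
\bigskip

Proof. We use the following results of [CHMY]: Theorem B, Proposition 3.5, Corollary 3.6 and Theorem 3.10, which are carried over to spherical manifolds in Section 7 there. The singular set consists of isolated points and $C^1$ curves. At a point of a singular curve the line spanned by $e_1$ extends continuously, and two characteristic curves join to form a $C^1$ curve crossing the singular curve transversally in that direction. From an isolated singular point a characteristic curve issues in every direction.

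Hence every $(x,v)\in\hat\Sigma$ is the velocity of a short $C^1$ curve in $\Sigma$ that is nonsingular and characteristic away from $x$. This curve is a Legendrian geodesic. Since $\hat\Sigma$ is compact and $\Sigma\to M$ is locally an embedding, the flow of $E_1$ lifts to a continuous flow on $\hat\Sigma$.

Over the nonsingular set $\hat\Sigma$ is a $C^1$ surface, and the flow carries every point of $\hat\Sigma$ into that part. So $\hat\Sigma$ is a $C^1$ surface everywhere. Its tangent planes project into $T\Sigma$, which gives the last assertion.
\hfill Q.E.D.

\section{{\bf Invariant surfaces over a hyperbolic set}}

In this section $p:N\to B$ is any principal circle bundle over a closed 3-manifold, with generator $Z$. Let $Y$ be a smooth vector field on $N$ with $[Y,Z]=0$, whose projection $\bar Y$ has no zeros. Let $\Lambda$ be a hyperbolic set of $\bar Y$ with isolating neighborhood $U$.

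\bigskip
{\bf Proposition 3.1.} {\sl Let $r\geq2$. For every small $\delta>0$ there is $\eta>0$ such that the following hold for
$$V=\lambda Z+Y+P,$$
whenever $\lambda\in\mathbb R$ and $P$ is a smooth vector field with $\|P\|_{C^{r+1}}\leq\eta$.

(a) For each closed orbit $\gamma\subset\Lambda$ there is an embedded $C^r$ torus $S_\gamma$ tangent to $V$, which is $\delta$-close to $p^{-1}(\gamma)$ in $C^1$. These tori are pairwise disjoint.

(b) Every closed connected $C^1$ surface immersed in $p^{-1}(U)$ and tangent to $V$ is a covering of some $S_\gamma$.}
\bigskip

Proof. The constants $C,c_0,\mu$ below are positive and do not depend on $\gamma$, $\lambda$ or $\delta$.

{\it Step 1. Coordinates.} Let $\varphi_s$ be the flow of $\bar Y$. Give $B$ the metric $\int_0^\tau\varphi_s^*g\,ds$, with $g$ arbitrary and $\tau$ large. In this metric the logarithm of the length of a stable vector has derivative at most $-\mu$ along the flow. For an unstable vector the derivative is at least $\mu$.

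Let $\gamma(t)$ be any orbit in $\Lambda$, closed or not. Let $v_1(t),v_2(t)$ be continuous unit stable and unstable vectors along it. They are transported by the flow up to normalization, so each of their derivatives is bounded uniformly in $\gamma$.

Lift $\gamma$ to an orbit $\hat\gamma$ of $Y$, and fix a connection on $N$. Starting at $\hat\gamma(t)$, lift the geodesic segment from $\gamma(t)$ to $\exp(\delta w_1v_1+\delta w_2v_2)$ horizontally, and rotate its end point by $\beta$. This defines a local diffeomorphism from the {\it tube} $\{(t,\beta,w):|w|\leq1\}$ into $N$, with $Z=\partial_\beta$. In the tube the flow of $V$ reads
\begin{equation}\tag{3.1}
\dot t=1+a,\qquad\dot\beta=\lambda+b,\qquad\dot w=A(t)w+c .
\end{equation}
Here $A=\mbox{diag}(-\mu_1,\mu_2)$, with $\mu_i(t)\geq\mu$ and bounded derivatives. The functions $a,b,c$ do not involve $\lambda$.

If $P=0$, then $a$ and $b$ vanish at $w=0$, and $c$ vanishes there to second order. Taking the factor $\delta$ in the coordinates into account, we get for $\eta\leq\delta^2$
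\begin{equation}\tag{3.2}
\|a\|_{C^{r+1}}+\|b\|_{C^{r+1}}+\|c\|_{C^{r+1}}\leq C\delta .
\end{equation}

{\it Step 2. An invariant graph.} Write $q=(t,\beta)$. For $u=u(q)$ with $\|u\|_{C^{r+1}}\leq1$ put
$$D_u=(1+a(q,u))\partial_t+(\lambda+b(q,u))\partial_\beta .$$
The graph $w=u(q)$ is tangent to $V$ exactly when
\begin{equation}\tag{3.3}
D_uu=Au+c(q,u).
\end{equation}
Let $q_s$ be the flow of $D_u$. The constant $\lambda$ does not enter its variational equations. So by (3.2) the derivatives of $q\mapsto q_s$ of orders $1,\dots,r+1$ are bounded by $Ce^{C\delta|s|}$.

The linear equation $D_u\tilde u=A\tilde u+c(q,u)$ has the unique bounded solution
\begin{align*}
\tilde u_1(q)&=\int_{-\infty}^0e^{-\int_s^0\mu_1(q_\sigma)d\sigma}\,c_1(q_s,u(q_s))\,ds,\\
\tilde u_2(q)&=-\int_0^{\infty}e^{-\int_0^s\mu_2(q_\sigma)d\sigma}\,c_2(q_s,u(q_s))\,ds .
\end{align*}
For small $\delta$ we may differentiate $r+1$ times under the integral sign, and we find $\|\tilde u\|_{C^{r+1}}\leq C\delta$. For two functions $u,u'$ we have
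$$(D_u-A)(\tilde u-\tilde u')=c(q,u)-c(q,u')-(D_u-D_{u'})\tilde u' .$$
Hence $\|\tilde u-\tilde u'\|_{C^0}\leq C\delta\|u-u'\|_{C^0}$. The iterates of $u\mapsto\tilde u$ therefore converge in $C^r$ to a solution of (3.3) with $\|u\|_{C^r}\leq C\delta$. Its image in $N$ lies within distance $C\delta^2$ of $p^{-1}(\gamma)$.

{\it Step 3. Orbits near the graph.} Put $d=w-u(q)$. Along an orbit in the tube, (3.1)-(3.3) give $\dot d=Ad+O(\delta)|d|$. For small $\delta$ it follows that
$$\frac{d}{ds}(d_2^2-d_1^2)\geq\mu|d|^2 .$$
Consequently, for as long as the orbit stays in the tube,
\begin{equation}\tag{3.4}
|d(s)|\geq c_0e^{\mu|s|/2}|d(0)|\quad\mbox{either for all }s\geq0\mbox{ or for all }s\leq0 .
\end{equation}
The same estimate holds for the linearized flow along an orbit on the graph.

By (3.4), the graph is the union of the orbits that stay in the tube for all time. It is therefore invariant under $\beta\mapsto\beta+2\pi$. If $\gamma$ is closed, it is also invariant under the change of coordinates obtained by going once around $\gamma$. So it defines an immersed surface $S_\gamma$, which is a torus for closed $\gamma$ and a cylinder otherwise.

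We shall also use (3.4) for the field $Y$ itself, where $u=0$. It shows that an orbit of $\bar Y$ which stays in the projection of the tube for all time is the core $w=0$.

Suppose a point of $N$ is represented both on $S_\gamma$ and on $S_{\gamma'}$. Its orbit then stays $C\delta^2$-close to both $\gamma$ and $\gamma'$. So $\gamma'$, followed from the corresponding position, stays in the tube of $\gamma$ and must be its core. Thus $\gamma'=\gamma$ and the two representations agree. The surfaces $S_\gamma$ are therefore injectively immersed and pairwise disjoint. This proves (a).

{\it Step 4. Tangent planes of a closed invariant surface.} Let $S$ be as in (b). The flow of $V$ induces a $C^1$ flow $\phi_s$ on $S$. Its orbits project to curves in $U$ whose velocity differs from $\bar Y$ by at most $C\eta$. By the shadowing lemma (A1), if $\eta$ is small, the orbit of each $x\in S$ stays in the tube of some orbit $\gamma_x\subset\Lambda$. By Step 3 it lies on $S_{\gamma_x}$.

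Give $N$ a $Z$-invariant metric $g_N$ in which $Y$ and $Z$ are orthonormal. Suppose that $T_xS\neq T_xS_{\gamma_x}$. Then $T_xS$ contains a vector on which the differential of $d$ is nonzero. This differential annihilates $V$ along the orbit, and $|V|$ is bounded away from zero. So the linearized form of (3.4) shows that the Jacobian $\mbox{Jac}\,\phi_s(x)$ is at least a positive multiple of $e^{\mu|s|/2}$ in one time direction.

On the other hand, $\int_S\mbox{Jac}\,\phi_s$ equals the area of $S$ for every $s$. Hence
$$\sum_{j\in\mathbb Z}e^{-\mu|j|/4}\,\mbox{Jac}\,\phi_j(x)<\infty\quad\mbox{for almost every }x\in S.$$
We conclude that $T_xS=T_xS_{\gamma_x}$ almost everywhere. By continuity, every tangent plane of $S$ makes an angle at most $C\delta$ with the plane spanned by $Y$ and $Z$.

Now $L_Zg_N=0$, while $L_Yg_N$ is bounded and vanishes on that plane. Therefore $|L_Vg_N|\leq C\delta$ on $TS$, and
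\begin{equation}\tag{3.5}
\phi_s:S\to S\ \mbox{ is Lipschitz with constant }e^{C\delta|s|}.
\end{equation}

{\it Step 5. Conclusion.} Fix $x_0\in S$, and a disc in $B$ through the projection of $x_0$, transverse to $\bar Y$. For $x$ near $x_0$ let $f(x)$ be the point where $\gamma_x$ crosses this disc, at the position corresponding to $x$.

Let $x,x'$ be at a small distance $\varrho$ in $S$. By (3.5) their orbits stay $\delta^2$-close for
$$|s|\leq s_0=(C\delta)^{-1}\log(\delta^2/\varrho).$$
So $\gamma_{x'}$ stays in the tube of $\gamma_x$ for a time at least $s_0/2$ in both directions. Applying (3.4) to $Y$, we obtain for small $\delta$
$$\mbox{dist}(f(x),f(x'))\leq Ce^{-\mu s_0/4}\leq C_\delta\,\varrho^2 .$$
Thus $f$ has zero derivative everywhere and is locally constant. Since $S$ is connected, it maps by a local diffeomorphism to a single surface $S_\gamma$. Since $S$ is compact, $S_\gamma$ is compact and the map is a covering. In particular $\gamma$ is closed. This proves (b).
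\hfill Q.E.D.

\section{{\bf Large p-mean curvature-proof of Theorems A and B}}

We return to the bundle $\pi:N\to M$. Put $\rho=1/h$ and $\epsilon=1/\kappa$. The field $E_1+\kappa hR$ is a positive multiple of
$$V_\epsilon=R+\epsilon\rho E_1 .$$
Let $\Phi_\epsilon$ be the flow of $X=-\rho E_2$ at time $\epsilon$.

\bigskip
{\bf Lemma 4.1.} {\sl We have
\begin{equation}\tag{4.1}
\epsilon^{-2}\Phi_\epsilon^*V_\epsilon=\epsilon^{-2}R+Y+\epsilon P_\epsilon ,
\end{equation}
where $P_\epsilon$ is bounded in every $C^k$ as $\epsilon\to0$. The field $Y$ commutes with $R$ and projects to $-\rho^3T_h$, where $T_h$ is the Reeb field of $\Theta/h$.}
\bigskip

Proof. Since $R\rho=0$, (2.2) gives $[X,R]=-\rho E_1$. Taylor's formula yields
\begin{align*}
\Phi_\epsilon^*V_\epsilon&=R+\epsilon\big(\rho E_1+[X,R]\big)+\epsilon^2\big([X,\rho E_1]+\tfrac12[X,[X,R]]\big)+O(\epsilon^3)\\
&=R+\tfrac12\epsilon^2[\rho E_1,\rho E_2]+O(\epsilon^3).
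\end{align*}
Put $Y=\frac12[\rho E_1,\rho E_2]$. The Jacobi identity and (2.2) show that $[R,Y]=0$. Expanding the bracket, we find
$$\pi_*Y=-\rho^2T+\tfrac12\rho\,J\nabla_b\rho ,$$
where $\nabla_b$ is the subgradient.

Let $T'=\rho^{-1}T-\frac12\rho^{-2}J\nabla_b\rho$, so that $\pi_*Y=-\rho^3T'$. Then $\rho\Theta(T')=1$. On $\xi$ we have $d\Theta=2G(J\cdot,\cdot)$, so for $v\in\xi$
$$d(\rho\Theta)(T',v)=-\rho^{-1}v(\rho)+\rho^{-1}v(\rho)=0 .$$
Hence $T'=T_h$.
\hfill Q.E.D.

\bigskip
\noindent{\bf Proof of Theorem B:}

Hyperbolic sets are preserved by a change of time, so $\Lambda$ is a hyperbolic set of $\pi_*Y$. A slightly larger neighborhood $U'$ of $U$ is still isolating. We apply Proposition 3.1 to the field (4.1), with $Z=R$, $\lambda=\epsilon^{-2}$ and the neighborhood $U'$.

The tori $\Phi_\epsilon(S_\gamma)$ are tangent to $V_\epsilon$. Their tangent planes are close to the span of $Y$ and $R$, and $\Theta(Y)=-\rho^2\neq0$. By Lemma 2.1(b), $\Sigma_\gamma=\pi\Phi_\epsilon(S_\gamma)$ is a nonsingular $C^r$ immersed torus of p-mean curvature $\kappa h$. If $\Sigma_\gamma$ and $\Sigma_{\gamma'}$ share an open piece, their lifts meet, and so $\gamma=\gamma'$. This proves (a).

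Let $\Sigma$ be as in (b), and lift it by Lemma 2.1(a). The image of the lift under $\Phi_\epsilon^{-1}$ lies in $\pi^{-1}(U')$ and is tangent to the field (4.1). So (b) follows from Proposition 3.1(b).

For (c), note that by Step 3 the torus $S_\gamma$ does not depend on $\delta$. We may thus let $\delta\to0$ with $\epsilon$. Equation (3.3) with $\lambda=\epsilon^{-2}$ gives $\partial_\beta u=O(\epsilon^2)$. In local coordinates,
$$\pi\Phi_\epsilon(x,v)=x-\epsilon\rho(x)Jv+O(\epsilon^2)\quad\mbox{in }C^1 .$$
Let $v(t,\beta)\in\xi_{\gamma(t)}$ be the point $\hat\gamma(t)$ rotated by $\beta$. The parametrization $F(t,\beta)$ of $\Sigma_\gamma$ then satisfies, uniformly in $\gamma$,
\begin{equation}\tag{4.2}
F=\gamma(t)+o(1),\qquad\partial_tF=\dot\gamma+o(1),\qquad\partial_\beta F=\epsilon\rho\,v+o(\epsilon).
\end{equation}
Also $e_1=v+o(1)$. Hence
$$(\Theta\wedge e^1)(\partial_tF,\partial_\beta F)=\epsilon\rho\,\Theta(\dot\gamma)(1+o(1)),$$
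and integration gives the formula for the p-area.

Now fix $\gamma$ and suppose $F(t,\beta)=F(t',\beta')$. By (4.2), $t'$ is close to $t$ modulo the period, and we choose it close to $t$. Write $v=v(t,\beta)$ and $v'=v(t,\beta')$. Integrating (4.2), we get
$$0=(t-t')(\dot\gamma+o(1))-\epsilon\rho\,J(v-v')+o(\epsilon)|v-v'| .$$
Since $\dot\gamma$ is transverse to $\xi$, this forces $t=t'$ and $v=v'$ when $\epsilon$ is small. So $\Sigma_\gamma$ is embedded.
\hfill Q.E.D.

\bigskip
\noindent{\bf Proof of Theorem A and Corollary C:}

Let $\mathcal U$ be the set of contact forms whose Reeb flow has positive entropy. It is open and dense by (A3). For $\Theta\in\mathcal U$, (A2) provides an isolated hyperbolic set with at least $e^{c\ell}$ closed orbits of period at most $\ell$, for some $c>0$ and all large $\ell$. Theorem B with $h=1$ now gives all the assertions of Theorem A.

The same argument gives (1), for those $h$ with $\Theta/h\in\mathcal U$. It gives (2) in view of (A4). For (3), apply Theorem B to a single hyperbolic closed orbit, which exists by (A5) unless $M$ is a lens space. For (4), take $\Lambda=U=M$.
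\hfill Q.E.D.

\section{{\bf Closed p-minimal surfaces and topology-proof of Theorem D}}

The Reeb flow of $\Theta_0$ defines an effective circle action that preserves $(J_0,\Theta_0)$. Its differential acts on $N$ and commutes with $E_1$. This action on $N$ is free, since an isometry that fixes a point and a frame there is the identity.

The quotient $B=N/S^1$ is the unit tangent bundle of $\mathcal O$. As the torsion vanishes, $\nabla$ is the pull-back of the Levi-Civita connection of $\mathcal O$. So $E_1$ projects to the geodesic field of $\mathcal O$, which is Anosov.

We identify the circle bundle of a nearby structure with $N$ by normalizing vectors. Its geodesic field becomes $E_1+P$ with $P$ small. Apply Proposition 3.1 with $Y=E_1$, $\lambda=0$ and $\Lambda=U=B$, where $Z$ generates the circle action just described. Since $\Theta_0(Z)\neq0$, the contact form vanishes on no tangent plane of the tori $S_\gamma$. Lemma 2.1(b) gives (a).

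Let $\Sigma$ be a closed connected $C^2$ immersed p-minimal surface. By Lemma 2.2 and Proposition 3.1(b), every component of $\hat\Sigma$ covers some $S_\gamma$. So the contact form vanishes on no tangent plane of $\hat\Sigma$, and Lemma 2.2 shows that $\Sigma$ has no singular points. Hence $\hat\Sigma\to\Sigma$ is a double covering, possibly disconnected.

The map $S_\gamma\to M$ is homotopic to the torus swept out by the Reeb orbits over a closed geodesic of $\mathcal O$. That torus is $\pi_1$-injective. Indeed, the fiber has infinite order in $\pi_1(M)$, and the geodesic has infinite order in the quotient $\pi_1^{orb}(\mathcal O)$. Thus $\pi_1(\Sigma)\to\pi_1(M)$ is injective on a subgroup of index at most two. As $\Sigma$ is a torus or a Klein bottle, its fundamental group has no torsion, so the map is injective. This proves (b).

Finally, a closed embedded surface in a homology sphere is two-sided. If it were p-minimal, it would be an incompressible torus by (b). But $\Sigma(2,3,7)$ is Seifert fibered over $S^2$ with three exceptional fibers and has finite first homology. Such a manifold contains no incompressible torus ([Ja], Chapter VI).
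\hfill Q.E.D.

\section{{\bf Surfaces of every genus in the standard $S^3$-proof of Theorem E}}

Put $a=\pi/m$ and $b=\pi/k$. Let $q_m$ be the odd $2a$-periodic function with
$$q_m(\varphi)=\frac{\sin\varphi\,\sin(a-\varphi)}{\sin a}\qquad(0\leq\varphi\leq a).$$
Let $f_m(re^{i\varphi})=r^2q_m(\varphi)$. This function is a quadratic form on each of $2m$ sectors, and it is odd under reflection in their sides. Hence it is $C^{1,1}$. Its gradient vanishes only at the origin, since $q_m'(ja)=(-1)^j$ at the zeros of $q_m$. Define
\begin{equation}\tag{6.1}
\Sigma_{m,k}=\{(z,w)\in S^3\subset\mathbb C^2:\ F(z,w)=0\},\qquad F=f_m(z)+f_k(w).
\end{equation}
As $F$ is homogeneous and $\nabla F\neq0$ on $S^3$, this is a closed embedded $C^{1,1}$ surface.

It contains the $4mk$ Legendrian great arcs given by $\arg z=ja$, $\arg w=lb$. We call them edges. They join $2m$ vertices on $\{w=0\}$ to $2k$ vertices on $\{z=0\}$. The map
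$$\sigma_{jl}(z,w)=(e^{2ija}\bar z,\ e^{2ilb}\bar w)$$
fixes the edge $(j,l)$ pointwise. It preserves the Levi metric and changes the signs of $\Theta$ and $F$. So it preserves $\Sigma_{m,k}$ and the p-area.

\medskip
{\it The faces.} The edges cut $\Sigma_{m,k}$ into $2mk$ faces, one for each pair of sectors on which $f_m$ and $f_k$ have opposite signs. The maps $\sigma_{jl}$ generate a group that is transitive on the faces.

On one face we can write $z=z_1+z_2e^{ia}$ and $w=w_1+w_2e^{-ib}$ with $z_i,w_i\geq0$. Then $F=z_1z_2\sin a-w_1w_2\sin b$. So this face is parametrized bijectively by
$$\frac{(1-t)A(s)+tB(s)}{|(1-t)A(s)+tB(s)|},\qquad0\leq s\leq\frac\pi2,\quad0\leq t\leq1,$$
where
$$A(s)=(\cos s,\ \sin s),\qquad B(s)=(e^{ia}\sin b\,\sin s,\ e^{-ib}\sin a\,\cos s).$$
The four sides of the rectangle are mapped to edges. Hence $\Sigma_{m,k}$ is connected, and its Euler characteristic is
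$$2m+2k-4mk+2mk=2-2(m-1)(k-1).$$
This gives the genus.

The Hermitian product of $A(s)$ and $B(s)$ is real. So the curves $s=$ const are arcs of Legendrian great circles, and they are Legendrian geodesics ([CHMY], Lemma 7.1).

At a singular point, $\nabla F$ is a real multiple of $(iz,iw)$. This forces $f_m(z)=f_k(w)=0$, and also $q_m'=q_k'$ if $zw\neq0$. Conversely these conditions give a singular point. The singular set is therefore the union of the edges with $j+l$ even, which on our face are the sides $t=0$ and $t=1$. Its complement is foliated by Legendrian geodesics.

\medskip
{\it The first variation.} Lift each face to $N$ by the unit tangent of its rulings. This gives a smooth map of the closed rectangle, tangent to $E_1$. We orient it so that $\Theta\wedge e^1\geq0$. Let $X$ be a smooth vector field on $S^3$, and let $\hat X$ be any lift of $X$ to $N$.

On an oriented tangent plane, the p-area density is the maximum of $\Theta\wedge e^1$ over all unit vectors $e_1\in\xi$. At a nonsingular point the maximizer is unique, so we may differentiate without optimizing again. The singular set has measure zero, and the density is Lipschitz in the deformation parameter. By dominated convergence, the first variation of a face is the integral of $L_{\hat X}(\Theta\wedge e^1)$ over its lift.

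By (2.3), the form $i_{\hat X}d(\Theta\wedge e^1)$ vanishes on every surface tangent to $E_1$. The edges are Legendrian, so Stokes' theorem leaves only the boundary term $\oint\Theta(X)\,e^1$. Summing over the faces, we obtain
\begin{equation}\tag{6.2}
\delta_X\,\mbox{p-Area}(\Sigma_{m,k})=\sum_{j,l}\int_{{\rm edge}\,(j,l)}c_{jl}\,\Theta(X)\,ds ,
\end{equation}
with continuous functions $c_{jl}$ that do not depend on $X$.

Let $X$ be supported near an interior point of the edge $(j,l)$, and replace it by $(\sigma_{jl})_*X$. The left side of (6.2) is unchanged, because $\sigma_{jl}$ preserves the surface and the p-area. The right side changes sign, because $\sigma_{jl}$ fixes the edge and reverses $\Theta$. Hence $c_{jl}=0$, and $\Sigma_{m,k}$ is area-stationary.
\hfill Q.E.D.

\bigskip
\noindent{\bf Appendix. Basic facts in hyperbolic and Reeb dynamics}
\medskip

Let $\bar Y$ be a smooth vector field without zeros on a closed 3-manifold. We call a compact invariant set $\Lambda$ {\it hyperbolic} if the tangent bundle over $\Lambda$ splits invariantly as $\mathbb R\bar Y\oplus E^s\oplus E^u$. Here $E^s$ and $E^u$ are line bundles, contracted at a uniform exponential rate in forward and backward time respectively. The flow is {\it Anosov} if the whole manifold is hyperbolic.

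A compact neighborhood $U$ of $\Lambda$ is {\it isolating} if every complete orbit contained in $U$ lies in $\Lambda$. A hyperbolic closed orbit has such a neighborhood. Closed orbits are always understood to be simple. We have used the following results.

\medskip
(A1) (Shadowing; see [FH].) Let $U$ be an isolating neighborhood of a hyperbolic set $\Lambda$, and let $\delta>0$. There is $\eta>0$ such that every curve $c:\mathbb R\to U$ with $|\dot c-\bar Y(c)|\leq\eta$ stays within distance $\delta$ of a reparametrized orbit in $\Lambda$.

(A2) ([Ka]; for flows see [LY], [LS].) If the flow has positive topological entropy, it has a hyperbolic closed orbit with a transverse homoclinic orbit. Hence it has an isolated hyperbolic set, a horseshoe, in which the number of closed orbits grows exponentially with the period.

(A3) ([CDHR].) On a closed co-oriented contact 3-manifold, the contact forms whose Reeb flow has positive topological entropy form a $C^\infty$ open and dense set.

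(A4) ([MS].) Every Reeb flow of the standard contact structure on the unit cotangent bundle of a closed orientable surface of genus at least two has positive topological entropy.

(A5) ([HT].) If all closed Reeb orbits of a contact form on a closed connected 3-manifold are nondegenerate and elliptic, then the manifold is a lens space (possibly $S^3$).

\end{document}
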